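# Masas of the Calkin algebra with arbitrary spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the continuum hypothesis we determine the isomorphism types of all masas of the Calkin algebra. The algebra $C(K)$ occurs if and only if $K$ has weight at most $\mathfrak c$ and has no $G_\delta$ point. Koszmider proved this for totally disconnected $K$ and asked about the general case. We deduce it from a characterization of the unital C\*-algebras that embed into the Calkin algebra with relative commutant equal to their centre. In ZFC we construct $2^{\mathfrak c}$ pairwise non-isomorphic masas with no nontrivial projections.

## 1. Introduction

Let $H$ be a separable infinite-dimensional Hilbert space. Write $\mathcal B=\mathcal B(H)$, let $\mathcal K$ be the compact operators, and let $\pi:\mathcal B\to\mathcal Q=\mathcal B/\mathcal K$ be the quotient map. A *masa* is a maximal abelian C\*-subalgebra. A masa of $\mathcal Q$ has a *commutative lift* if it is the image of an abelian C\*-subalgebra of $\mathcal B$. We write $\mathfrak c=2^{\aleph_0}$, and CH for the continuum hypothesis.

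### Previous results

Brown, Douglas and Fillmore [BDF1] found a masa of $\mathcal Q$ that is not generated by projections. Under CH, Anderson [An] found one that is generated by projections and has no commutative lift. The best results I know on isomorphism types are due to Koszmider.

1. Assume CH and let $K$ be compact Hausdorff and **totally disconnected**. Then $C(K)$ is isomorphic to a masa of $\mathcal Q$ if and only if $K$ has weight at most $\mathfrak c$ and no $G_\delta$ point. In that case there are more than $\mathfrak c$ unitarily inequivalent such masas without commutative lifts [K1, Theorem 1.1(B)].
2. After adding Cohen reals to a model of CH, every **totally disconnected** $K$ of weight $\aleph_1$ without $G_\delta$ points is the spectrum of $\aleph_2$ unitarily inequivalent masas without commutative lifts [K2, Theorem 1.2].
3. In ZFC there are $2^{\mathfrak c}$ pairwise non-isomorphic masas **generated by projections** that have no commutative lift, are not SAW\*-algebras, and admit no conditional expectation from $\mathcal Q$ [K1, Theorem 1.1(A)].
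4. In ZFC, every point in the spectrum of a masa has character at least the pseudointersection number $\mathfrak p$ [K2, Theorem 1.1].

Koszmider asks in [K1] whether (1) has a version for masas not generated by projections. In [K2] he notes that the available methods face K-theoretic obstacles there.

For noncommutative algebras, Farah, Hirshberg and Vignati [FHV] proved that every C\*-algebra of density at most $\aleph_1$ embeds into $\mathcal Q$. Their theorem does not control the relative commutant.

### New results

The *index map* of a unital embedding $\Phi:A\to\mathcal Q$ is the induced homomorphism $K_1(A)\to K_1(\mathcal Q)=\mathbb Z$.

**Theorem A.** *Assume CH and let $K$ be any nonempty compact Hausdorff space. Then $C(K)$ is isomorphic to a masa of $\mathcal Q$ if and only if $K$ has weight at most $\mathfrak c$ and has no $G_\delta$ point.*

*For each such $K$ and each homomorphism $\gamma:K_1(C(K))\to\mathbb Z$, there are $2^{\mathfrak c}$ embeddings $C(K)\to\mathcal Q$ with index map $\gamma$ whose ranges are pairwise unitarily inequivalent masas without commutative lifts.*

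This answers Koszmider's question. The number $2^{\mathfrak c}$ is the largest possible, since $|\mathcal Q|=\mathfrak c$. New examples include $K=[0,1]^{\mathfrak c}$ and $K=\mathbb T^{\mathfrak c}$.

The classification is the commutative case of a more general theorem. Consider the following condition on a unital C\*-algebra $A$.

> **(N)** The quotient $A/J$ is nonseparable for every proper closed two-sided ideal $J$ that has a countable approximate unit, including $J=0$.

By a *Cohen model* we mean an extension of any model of ZFC by the forcing that adds $\kappa\ge\aleph_2$ Cohen reals.

**Theorem B.** *Assume CH, or work in a Cohen model. For a unital C\*-algebra $A$ of density at most $\aleph_1$, with centre $Z(A)$, the following are equivalent.*

- (a) *$A$ satisfies* (N).
- (b) *There is a unital embedding $\Phi:A\to\mathcal Q$ with $\Phi(A)'\cap\mathcal Q=\Phi(Z(A))$.*
- (c) *There is a unital embedding $\Phi:A\to\mathcal Q$ with $\Phi(A)'\cap\mathcal Q$ abelian.*

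*If these hold, there are $2^{\aleph_1}$ embeddings as in* (b) *with pairwise unitarily inequivalent ranges.*

For $A=C(K)$, this removes from (2) both total disconnectedness and the assumption of CH in the ground model. Under CH it also shows that $\mathcal B$, and every simple unital C\*-algebra of density $\mathfrak c$, embeds into $\mathcal Q$ with trivial relative commutant. By (4), the equivalence fails when $\mathfrak p>\aleph_1$, so some set-theoretic hypothesis is needed.

Our last result is the counterpart of (3) for connected spectra. Recall that a C\*-algebra is SAW\* if for all positive $a,b$ with $ab=0$ there is a positive $c$ with $ac=a$ and $bc=0$.

**Theorem C (ZFC).** *There are $2^{\mathfrak c}$ pairwise non-isomorphic masas of $\mathcal Q$ whose only projections are $0$ and $1$. They have no commutative lift, are not SAW\*-algebras, and admit no conditional expectation from $\mathcal Q$.*

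I know of no earlier construction of a masa of $\mathcal Q$ without nontrivial projections.

### Method

As in [An], [K1] and [FHV], we build embeddings along a chain of separable subalgebras. To pass limit stages, we carry along lifts that are coherent up to approximate conjugation by unitaries in $1+\mathcal K$ (Section 3). To control the commutant, we show that a generic conjugate of the next algebra forms a full amalgamated free product with any given separable algebra (Section 4).

## 2. Conventions

Except for ideals and hereditary subalgebras, all C\*-algebras are nonzero and unital. Subalgebras, homomorphisms and representations are unital. We write $S\equiv T$ if $S-T$ is compact.

A representation on a separable Hilbert space is *ample* if it sends no nonzero element to a compact operator. Every separable C\*-algebra has an ample representation on $H$. We use two forms of Voiculescu's theorem ([V]; see [HR, §3.4]).

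**(V1)** If $\rho,\sigma$ are ample representations of a separable C\*-algebra $A$, there is a unitary $w$ with $w\sigma(a)w^*\equiv\rho(a)$ for all $a\in A$.

**(V2)** If $E\subseteq\mathcal Q$ is separable and $\sigma$ is a representation of $E$ on a separable Hilbert space $L$, there is a unitary $w:H\to H\oplus L$ with $wTw^*\equiv T\oplus\sigma(\pi(T))$ for all $T\in\pi^{-1}(E)$.

A masa of $\mathcal Q$ with a commutative lift is the image of a masa of $\mathcal B$. There are only $\mathfrak c$ such images. Each is isomorphic to $\ell_\infty/c_0$, $L_\infty[0,1]$, or their direct sum (see [K1, §1]). In particular, each has density $\mathfrak c$ and has nontrivial projections.

## 3. Coherent lifts

Let $U_{\mathcal K}$ be the group of unitaries in $1+\mathcal K$. For representations $\rho,\sigma$ of a separable C\*-algebra $A$ on $H$, write $\rho\approx\sigma$ if there are $u_n\in U_{\mathcal K}$ with
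$$\|u_n\sigma(a)u_n^*-\rho(a)\|\to0\qquad(a\in A).$$
This is an equivalence relation whose classes are closed under pointwise norm convergence. If $\rho\approx\sigma$, then $\pi\rho=\pi\sigma$.

For a separable $A\subseteq\mathcal Q$, put $\tilde A=\pi^{-1}(A)$. This algebra is separable, so $\operatorname{Aut}(\tilde A)$ is a Polish group under pointwise norm convergence. Define the Polish group
$$G(A)=\overline{\{\operatorname{Ad}u:u\in U_{\mathcal K}\}}\subseteq\operatorname{Aut}(\tilde A).$$

Each $\theta\in G(A)$ satisfies $\theta(x)\equiv x$ on $\tilde A$. Hence it restricts to an automorphism of $\mathcal K$ and is implemented by a unitary on $H$, unique up to a scalar. We therefore also regard $\theta$ as an inner automorphism of $\mathcal B$ and of $\mathcal Q$. The following properties will be used.

- On $\mathcal Q$, the automorphism $\theta$ fixes $A$ pointwise.
- If $\rho$ is a representation with range in $\tilde A$, then $\theta\rho\approx\rho$.
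- For each $T\in\mathcal B$, the map $\theta\mapsto\theta(T)$ is strongly continuous. Indeed, for $k\in\mathcal K$ the operator $\theta(T)k=\theta(T\theta^{-1}(k))$ depends norm-continuously on $\theta$.

The next two lemmas adapt arguments of Dadarlat and Eilers [DE].

**Lemma 1.** *Let $A\subseteq\mathcal Q$ be separable. Suppose $u$ is joined to $1$ by a norm-continuous path of unitaries in $\pi^{-1}(A'\cap\mathcal Q)$. Then $\operatorname{Ad}u\in G(A)$.*

*Proof.* Such a unitary is a finite product of exponentials. So we may assume $u=e^{ih}$, where $h=h^*$ and $[h,\tilde A]\subseteq\mathcal K$.

Let $(e_n)$ be an approximate unit of $\mathcal K$ that is quasicentral for $\tilde A$, and put $h_n=e_nhe_n$. For $x\in\tilde A$,
$$[h_n,x]=e_nh[e_n,x]+e_n[h,x]e_n+[e_n,x]he_n\longrightarrow[h,x]$$
in norm. Thus the uniformly bounded derivations $[ih_n,\cdot\,]$ of $\tilde A$ converge pointwise to $[ih,\cdot\,]$. Exponentiating gives $\operatorname{Ad}e^{ih_n}\to\operatorname{Ad}u$ pointwise on $\tilde A$, and $e^{ih_n}\in U_{\mathcal K}$. ∎

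**Lemma 2.** *Let $A\subseteq B$ be separable and let $\rho$ be an ample representation of $A$ on $H$. There is an ample representation $\sigma$ of $B$ on $H$ with $\sigma|_A\approx\rho$.*

*Proof.* For representations $\rho_1,\rho_2$ of $A$, call a bounded norm-continuous family $(X_t)_{t\ge0}$ a *path from $\rho_1$ to $\rho_2$* if, for every $a\in A$, the operators $X_t\rho_1(a)-\rho_2(a)X_t$ are compact and tend to $0$ in norm as $t\to\infty$. Sums, compositions and adjoints of paths are paths.

Take any ample representation $\sigma_0$ of $B$ on $H$ and put $\tau=\sigma_0|_A$. Let $\tau^\infty$ be its infinite multiple on $L=H\oplus H\oplus\cdots$. By (V1) there is a unitary $U:L\otimes L^2[0,\infty)\to H$ with $U(\tau^\infty(a)\otimes1)\equiv\rho(a)U$ for $a\in A$.

The isometries $j_t\xi=\xi\otimes1_{[t,t+1]}$ depend norm-continuously on $t$, and $j_t^*\to0$ strongly. So $\|kj_t\|\to0$ for every compact $k$. Hence $V_t=Uj_t$ is a path of isometries from $\tau^\infty$ to $\rho$.

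Let $S$ be the forward shift on $L$, and let $\iota:H\to L$ be the inclusion of the first summand. Then
$$X_t(\xi\oplus\eta)=(1-V_tV_t^*)\xi+V_tSV_t^*\xi+V_t\iota\eta$$
defines a path of unitaries from $\rho\oplus\tau$ to $\rho$. By symmetry there is a path of unitaries $Y_t$ from $\rho\oplus\tau$ to $\tau$. Thus $w_t=X_tY_t^*$ is a path of unitaries from $\tau$ to $\rho$.

Put $\sigma=\operatorname{Ad}w_0\circ\sigma_0$ and $v_t=w_tw_0^*$. Then $\pi\sigma|_A=\pi\rho$, $v_0=1$, and each $\pi(v_t)$ commutes with $\pi\rho(A)$. By Lemma 1, $\operatorname{Ad}v_t\circ\sigma|_A\approx\sigma|_A$ for every $t$. These representations converge pointwise to $\rho$, so $\rho\approx\sigma|_A$. ∎

The limit step is an intertwining argument in the style of Elliott.

**Lemma 3.** *Let $A_0\subseteq A_1\subseteq\cdots$ be separable subalgebras with dense union in $A$. Let $\rho_n$ be ample representations of $A_n$ on $H$ with $\rho_{n+1}|_{A_n}\approx\rho_n$. There is an ample representation $\rho$ of $A$ with $\rho|_{A_n}\approx\rho_n$ for all $n$.*

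*Proof.* Choose increasing finite sets $F_n\subseteq A_n$ whose union contains a dense subset of every $A_m$. Recursively choose $U_{\mathcal K}$-conjugates $\rho_n'$ of $\rho_n$ such that
$$\|\rho'_{n+1}(a)-\rho'_n(a)\|<2^{-n}\qquad(a\in F_n).$$
This is possible because $\rho_{n+1}|_{A_n}\approx\rho'_n$.

The maps $\rho'_n$ converge pointwise on each $A_m$, and the limit extends to a representation $\rho$ of $A$. Since $\approx$-classes are closed, $\rho|_{A_m}\approx\rho_m$. Thus $\pi\rho$ is isometric on every $A_m$, and hence on $A$. ∎

## 4. Freeness and relative commutants

Let $B,C$ be subalgebras of one C\*-algebra, with a common subalgebra $A$. We call $B$ and $C$ *free over $A$* if the canonical surjection from the full amalgamated free product $B*_AC$ onto $C^*(B,C)$ is injective. Equivalently, any representations of $B$ and $C$ on the same Hilbert space that agree on $A$ extend to a common representation of $C^*(B,C)$.

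The next lemma is similar in spirit to Popa's free independence theorems for ultraproducts of II$_1$ factors [Po]. Fix an orthonormal basis of $H$, and let $P_n$ project onto the span of its first $n$ vectors.

**Lemma 4.** *Let $B,C\subseteq\mathcal Q$ be separable, with a common subalgebra $A$. For comeagre many $\theta\in G(A)$, the algebras $\theta(B)$ and $C$ are free over $A$.*

*More precisely, let $\bar S,\bar T$ be sequences in $\mathcal B$ whose images generate $B$ and $C$, respectively. For a noncommutative $*$-polynomial $p$ over $\mathbb Q(i)$, a rational $r$, and $n\in\mathbb N$, put*
$$O(p,r,n)=\{\theta\in G(A):\|p(\theta(\bar S),\bar T)(1-P_n)\|>r\}.$$
*These sets are open. If $\theta$ belongs to each of them that is dense, then $\theta(B)$ and $C$ are free over $A$.*

*Proof.* The sets are open because the norm is lower semicontinuous in the strong topology.

Put $F=B*_AC$. For $\theta\in G(A)$, let $q_\theta:F\to\mathcal Q$ be the homomorphism equal to $\theta$ on $B$ and to the inclusion on $C$. Its existence shows that $B$ and $C$ embed into $F$. We first find one $\theta_0$ for which $q_{\theta_0}$ is injective.

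Take ample representations $\tau$ of $E=C^*(B,C)$ and $\lambda$ of $F$, both on $H$. By (V1), after conjugating $\lambda$ we may assume that $\tau(c)\equiv\lambda(c)$ for $c\in C$. By (V1) again, there is a unitary $w$ with $w\tau(b)w^*\equiv\lambda(b)$ for $b\in B$. In particular, $w$ commutes with $\tau(A)$ modulo compacts.

Use (V2) to identify $H$ with $H\oplus H\oplus H$ so that each $x\in E$ becomes $x\oplus\pi\tau(x)\oplus\pi\tau(x)$. Let $R_s$ be the scalar $2\times2$ rotation through the angle $s$. The unitaries
$$1\oplus\big((w\oplus1)R_s(1\oplus w^*)R_s^*\big),\qquad0\le s\le\pi/2,$$
commute with $\tilde A$ modulo compacts and join $v=1\oplus w\oplus w^*$ to $1$. By Lemma 1, $\theta_0=\operatorname{Ad}v\in G(A)$. The homomorphism $q_{\theta_0}$ is block diagonal, and its second block is $\pi\lambda$. So it is injective.

Write $p_F$ for the value of $p$ in $F$ at the given generators. If $r<\|p_F\|$, then $O(p,r,n)$ contains every $\theta$ with $q_\theta=q_{\theta_0}$. In particular, it contains the dense set $\{\operatorname{Ad}u\circ\theta_0:u\in U_{\mathcal K}\}$. Hence any $\theta$ lying in all the dense sets $O(p,r,n)$ satisfies
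$$\|q_\theta(p_F)\|=\lim_n\|p(\theta(\bar S),\bar T)(1-P_n)\|\ge\|p_F\|$$
for all $p$. The elements $p_F$ are dense in $F$, so $q_\theta$ is isometric. ∎

Let $t$ be a self-adjoint element commuting with $A$, and let $I$ be a proper closed ideal of $A$. We say that $t$ *splits* $I$ if the quotient map $A\to A/I$ extends to two homomorphisms $q_1,q_2:C^*(A,t)\to A/I$ with $q_j(t)=c_j1$ for distinct scalars $c_1,c_2$. By restriction, $t$ then splits $I\cap A_0$ for every subalgebra $A_0\subseteq A$. This generalizes the splitting of ultrafilters in [K1].

**Lemma 5.** *If $t=t^*$ commutes with $A$ and $t\notin A$, then $t$ splits a proper ideal of $A$.*

*Proof.* Put $C=C^*(A,t)$. Every irreducible representation of $C$ sends $t$ to a scalar, so it restricts to an irreducible representation of $A$.

For a closed set $F\subseteq\mathbb R$, let $C_F$ be the quotient of $C$ by the ideal generated by all $f(t)$, where $f$ is continuous and vanishes on $F$. (This quotient may be zero.) Let $I_F$ be the kernel of $A\to C_F$. For an irreducible representation $\sigma$ of $A$,
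$$\sigma(I_F)=0\iff\sigma\text{ extends to }C\text{ with }t\mapsto c1\text{ for some }c\in F.\tag{1}$$
The implication from right to left is clear. Conversely, if $\sigma(I_F)=0$, then $\sigma$ is a subrepresentation of the restriction to $A/I_F$ of an irreducible representation of $C_F$. That representation sends $t$ to a scalar in $F$. Its restriction is irreducible, and so equals $\sigma$.

Taking $F=\mathbb R$ in (1), each $\sigma$ admits at least one value $c$. If some $\sigma$ admits two values, then $t$ splits $\ker\sigma$.

Suppose instead that each $\sigma$ admits exactly one value $c(\sigma)$. By (1), $c(\sigma)$ depends only on $\ker\sigma$, and the preimage of each closed set $F$ is the hull of $I_F$. Thus $c$ is a bounded continuous function on the primitive ideal space of $A$. By the Dauns–Hofmann theorem, there is $z\in Z(A)$ with $\sigma(z)=c(\sigma)1$ for all $\sigma$. Every irreducible representation of $C$ annihilates $t-z$. So $t=z\in A$, a contradiction. ∎

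**Lemma 6.** *Suppose that $B$ and $C$ are free over $A$.*

- (i) *For every $x\in C$, $\operatorname{dist}(x,B)=\operatorname{dist}(x,A)$.*
- (ii) *Suppose that $C=C^*(A,t)$, where $t=t^*$ commutes with $B$ and splits the ideal $I$ of $A$. Then $B\subseteq\overline{A+\operatorname{span}(IBI)}$.*

*Proof.* Let $E=C^*(B,C)$ act on $\mathcal H$ in its universal representation. In this proof, commutants are taken in $\mathcal B(\mathcal H)$.

(i) Suppose $d=\operatorname{dist}(x,A)>0$. By Hahn–Banach there is a norm-one functional on $E$ that vanishes on $A$ and has value $d$ at $x$. It has the form $\langle\,\cdot\,\xi,\eta\rangle$ for unit vectors $\xi,\eta$.

Let $p\in A'$ project onto $\overline{A\xi}$, and put $w=2p-1$. Then $w\xi=\xi$ and $w\eta=-\eta$, so $\|x-wxw\|\ge2d$. By freeness there is a representation $\psi$ of $E$ that equals the identity on $B$ and $\operatorname{Ad}w$ on $C$. For $b\in B$,
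$$2d\le\|x-wxw\|=\|(x-b)-\psi(x-b)\|\le2\|x-b\|.$$

(ii) Let $z$ project onto $(I\mathcal H)^\perp$. It is central in $A''$, so it commutes with $C$. The algebra $A/I$ acts on $z\mathcal H$. For each projection $p\in A'$ with $p\le z$, the formula
$$\psi_p(x)=q_1(x)p+q_2(x)(z-p)+x(1-z)$$
defines a representation of $C$ that is the identity on $A$.

By freeness, $\psi_p$ and the identity representation of $B$ extend to a representation of $E$. Hence $\psi_p(t)$ commutes with $B$. Since $\psi_p(t)-\psi_0(t)=(c_1-c_2)p$, we get $p\in B'$. Therefore $zA'\subseteq B'$, and in particular $z\in B'$.

Let $b\in B$. It follows that $zb$ commutes with $A'$, so $zb\in A''$. Also $b-zb=(1-z)b(1-z)$ is the strong limit of $e_\lambda be_\lambda$, where $(e_\lambda)$ is an approximate unit of $I$. Thus $b$ lies in the ultraweak closure of the subspace $A+\operatorname{span}(IBI)$. On $E$, the ultraweak topology is the Banach space weak topology. By Hahn–Banach, $b$ lies in the norm closure. ∎

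A *filtration* of a C\*-algebra $A$ of density $\aleph_1$ is a strictly increasing family $(A_\alpha)_{\alpha<\omega_1}$ of separable subalgebras with union $A$, such that $A_\delta=\overline{\bigcup_{\alpha<\delta}A_\alpha}$ at limit ordinals. Filtrations always exist.

Given an embedding $\Phi$ of $A$, or just of $A_{\alpha+1}$, into $\mathcal Q$, call $t\in\mathcal Q$ *free at $\alpha$* if $\Phi(A_{\alpha+1})$ and $C^*(\Phi(A_\alpha),t)$ are free over $\Phi(A_\alpha)$.

**Proposition 7.** *Fix a filtration of $A$ and an embedding $\Phi:A\to\mathcal Q$.*

- (i) *If $t\in\Phi(A)$ is free at every $\alpha\ge\beta$, then $t\in\Phi(A_\beta)$.*
- (ii) *If $A$ satisfies* (N) *and each $t\in\mathcal Q$ is free at all sufficiently large $\alpha$, then $\Phi(A)'\cap\mathcal Q=\Phi(Z(A))$.*

*Proof.* Identify $A$ with $\Phi(A)$.

(i) By Lemma 6(i) and induction, $\operatorname{dist}(t,A_\alpha)$ is constant for $\alpha\ge\beta$. It is eventually $0$.

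(ii) Otherwise there is a self-adjoint $t\notin A$ that commutes with $A$. By Lemma 5 it splits a proper ideal $I$ of $A$. Put $I_\alpha=I\cap A_\alpha$, and choose $\beta$ such that $t$ is free at all $\alpha\ge\beta$. Lemma 6(ii) gives
$$A_{\alpha+1}\subseteq\overline{A_\alpha+\operatorname{span}(I_\alpha AI_\alpha)}\qquad(\alpha\ge\beta).\tag{2}$$

Let $J=\overline{\operatorname{span}}(I_\beta AI_\beta)$ and $R=A_\beta+J$. Then $J=J^*$, $I_\beta\subseteq J\subseteq I$, $JAJ\subseteq J$, and $A_\beta J\subseteq J$. So $J$ is a closed ideal of the C\*-algebra $\overline R$. The sum of a C\*-subalgebra and a closed ideal is closed, so $R$ is closed. Moreover,
$$I\cap R=I_\beta+J=J.$$

If $\alpha\ge\beta$ and $A_\alpha\subseteq R$, then $I_\alpha\subseteq J$, and (2) gives $A_{\alpha+1}\subseteq R$. By induction $A=R$, and hence $I=J$. A countable approximate unit of $I_\beta$ is therefore an approximate unit of $I$, while $A/I\cong A_\beta/I_\beta$ is separable. This contradicts (N). ∎

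## 5. Proof of Theorem B

The implication (b)⇒(c) is trivial.

### 5.1. The implication (c)⇒(a), in ZFC

Suppose that $A\subseteq\mathcal Q$ has a proper ideal $J$ with a countable approximate unit $(e_n)$, and that $A/J$ is separable. Choose a separable subalgebra $A_0$ containing every $e_n$, with $A=A_0+J$. Let $\sigma$ be a representation of $A_0$ on $H$ that annihilates $A_0\cap J$.

Use (V2) to identify $H$ with $H\oplus H\oplus H$ so that each $x\in A_0$ becomes $x\oplus\pi\sigma(x)\oplus\pi\sigma(x)$. Consider the elements $0\oplus m$, where $m$ is a scalar $2\times2$ matrix acting on the last two summands. They commute with $A_0$. They annihilate every $e_n$, and hence $J$, on both sides. So they lie in $A'\cap\mathcal Q$, which is therefore not abelian.

For the rest of this section assume (N). Then $A$ has density exactly $\aleph_1$. Fix a filtration $(A_\alpha)$.

### 5.2. The construction under CH

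Enumerate $\mathcal Q=\{t_\alpha:\alpha<\omega_1\}$. For $\alpha<\omega_1$ and $s\in2^\alpha$, we construct an embedding $\Phi_s:A_\alpha\to\mathcal Q$ and a countable set $N_s\subseteq\mathcal Q$. Write $si$ for $s$ followed by $i\in\{0,1\}$. We require:

- **(R1)** If $r\subseteq s$, then $\Phi_s$ extends $\Phi_r$ and $N_r\subseteq N_s$.
- **(R2)** $t_\alpha\in N_{si}$, and every element of $N_{si}$ is free at $\alpha$ for $\Phi_{si}$.
- **(R3)** $N_{s1}$ contains an element $x_s\in\Phi_{s0}(A_{\alpha+1})\setminus\Phi_s(A_\alpha)$.

Start with $N_\emptyset=\emptyset$. At limit stages, take unions and extend the embedding by continuity.

At a successor stage, suppose that $\Phi_s$ extends to some embedding $\Psi:A_{\alpha+1}\to\mathcal Q$. Put $N_{s0}=N_s\cup\{t_\alpha\}$. Lemma 4 and the Baire category theorem give $\theta_0\in G(\Phi_s(A_\alpha))$ such that $\Phi_{s0}=\theta_0\Psi$ satisfies (R2). Choose $x_s$ as in (R3), put $N_{s1}=N_{s0}\cup\{x_s\}$, and obtain $\Phi_{s1}=\theta_1\Psi$ in the same way.

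To guarantee that $\Psi$ exists, we also construct ample representations $\rho_s$ of $A_\alpha$ on $H$ with
$$\Phi_s=\pi\rho_s,\qquad\rho_s|_{A_\beta}\approx\rho_{s|\beta}\quad(\beta<\alpha).\tag{3}$$
Start with any ample $\rho_\emptyset$. At a successor stage, Lemma 2 gives an ample representation $\sigma$ of $A_{\alpha+1}$ with $\sigma|_{A_\alpha}\approx\rho_s$. Take $\Psi=\pi\sigma$ and $\rho_{si}=\theta_i\sigma$. Then (3) is preserved, because $\theta_i\sigma|_{A_\alpha}\approx\sigma|_{A_\alpha}$. At a limit stage, apply Lemma 3 along a cofinal sequence. This completes the construction.

Each $\eta\in2^{\omega_1}$ gives an embedding $\Phi_\eta=\bigcup_\alpha\Phi_{\eta|\alpha}$ of $A$. By (R1), (R2) and Proposition 7(ii), it satisfies (b).

If $\eta\supseteq s0$ and $\zeta\supseteq s1$, then $x_s\in\Phi_\eta(A)$, whereas $x_s\notin\Phi_\zeta(A)$ by Proposition 7(i). So we have $2^{\aleph_1}=2^{\mathfrak c}$ distinct ranges. A unitary equivalence class has at most $\mathfrak c$ members, so $2^{\mathfrak c}$ classes occur.

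### 5.3. The construction in a Cohen model

Choose an increasing chain of countable dense $\mathbb Q(i)$-$*$-subalgebras $A^0_\alpha\subseteq A_\alpha$, taking unions at limit stages. This chain, with its operations, its norm, and an enumeration of each term, is coded by a subset of $\omega_1$. By the countable chain condition, the code depends on at most $\aleph_1$ of the Cohen reals.

Setting aside $\aleph_1$ other Cohen reals, write the universe as
$$W[c_{\alpha,i}:\alpha<\omega_1,\ i<2],$$
where the code lies in $W$ and the displayed family is Cohen generic over $W$. Put $W_\alpha=W[c_{\xi,i}:\xi<\alpha,\ i<2]$. We identify operators with their matrices, so every operator belongs to some $W_\alpha$. We identify a representation of $A_\alpha$ with its restriction to $A^0_\alpha$.

Being an ample representation is absolute between these models. It amounts to algebraic identities together with the equalities
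$$\|\rho(a)\|=\lim_n\|\rho(a)(1-P_n)\|=\|a\|\qquad(a\in A^0_\alpha).$$
The relation $\approx$ is also absolute. It can be tested on the countable norm-dense subgroup $U_0\subseteq U_{\mathcal K}$ of finite unitary matrices over $\mathbb Q(i)$, extended by the identity.

Fix $\eta\in2^{\omega_1}\cap W$. We construct ample representations $\rho_\alpha\in W_\alpha$ of $A_\alpha$ with $\rho_\alpha|_{A_\beta}\approx\rho_\beta$ for $\beta<\alpha$. Formally, we choose names by recursion in $W$, so the sequence constructed before stage $\alpha$ belongs to $W_\alpha$. Choose any ample $\rho_0\in W$. At a limit stage $\alpha$, apply Lemma 3 inside $W_\alpha$.

Given $\rho_\alpha$, apply Lemma 2 inside $W_\alpha$ to get an ample representation $\sigma_\alpha\in W_\alpha$ of $A_{\alpha+1}$ with $\sigma_\alpha|_{A_\alpha}\approx\rho_\alpha$. Let $(x_k)\in W_\alpha$ be dense in the unit ball of $\rho_\alpha(A_\alpha)+\mathcal K$. The perfect Polish space $G_\alpha=G(\pi\rho_\alpha(A_\alpha))$ is coded in $W_\alpha$, as the completion of $\{\operatorname{Ad}u:u\in U_0\}$ under the metric
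$$d(\theta,\theta')=\sum_k2^{-k}\big(\|\theta(x_k)-\theta'(x_k)\|+\|\theta^{-1}(x_k)-\theta'^{-1}(x_k)\|\big).$$
Forcing with its basic open sets is equivalent to Cohen forcing. Fix such an equivalence in $W_\alpha$, let $\theta_\alpha\in G_\alpha$ be the generic point given by $c_{\alpha,\eta(\alpha)}$, and put $\rho_{\alpha+1}=\theta_\alpha\sigma_\alpha$.

The maps $\pi\rho_\alpha$ combine to an embedding $\Phi_\eta:A\to\mathcal Q$. We claim:

> **(∗)** If $T\in W_\beta[c_{\beta,1-\eta(\beta)}]$, then $\pi(T)$ is free at every $\alpha\ge\beta$ for $\Phi_\eta$.

Indeed, for $\alpha\ge\beta$ the model $W_\alpha[c_{\alpha,1-\eta(\alpha)}]$ contains $T$, and $\theta_\alpha$ is Cohen generic over it. Form the sets $O(p,r,n)$ of Lemma 4 from the generators $\sigma_\alpha(A^0_{\alpha+1})$ and $\rho_\alpha(A^0_\alpha)\cup\{T\}$. They are coded in that model. Their density is absolute, since it can be tested on $U_0$. So $\theta_\alpha$ belongs to each of them that is dense, and Lemma 4 proves (∗).

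By (∗) and Proposition 7(ii), $\Phi_\eta$ satisfies (b).

Now let $\eta,\zeta\in2^{\omega_1}\cap W$ differ at uncountably many places. Suppose $u\Phi_\eta(A)u^*=\Phi_\zeta(A)$ for a unitary $u\in\mathcal Q$. Choose $\beta$ such that $\eta(\beta)\ne\zeta(\beta)$ and $u$ has a lift in $W_\beta$.

For $a\in A^0_{\beta+1}$, the element $u^*\Phi_\zeta(a)u\in\Phi_\eta(A)$ has a lift in $W_\beta[c_{\beta,1-\eta(\beta)}]$. By (∗) and Proposition 7(i),
$$u^*\Phi_\zeta(A_{\beta+1})u\subseteq\Phi_\eta(A_\beta).$$
Symmetrically, $u\Phi_\eta(A_{\beta+1})u^*\subseteq\Phi_\zeta(A_\beta)$. Together these give $A_{\beta+1}\subseteq A_\beta$, a contradiction.

Finally, $W$ contains $(2^{\aleph_1})^W$ functions that pairwise differ at uncountably many places. For example, take the functions constant on each piece of a partition of $\omega_1$ into $\aleph_1$ uncountable sets. Adding $\aleph_1$ Cohen reals preserves cardinals and the value of $2^{\aleph_1}$. This proves Theorem B. ∎

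## 6. Proof of Theorem A

The proper ideals of $C(K)$ with a countable approximate unit are the ideals $C_0(K\setminus F)$, where $F$ is a nonempty closed $G_\delta$ set. The quotient $C(F)$ is separable exactly when $F$ is metrizable, and then every point of $F$ is a $G_\delta$ point of $K$. Hence $C(K)$ satisfies (N) if and only if $K$ has no $G_\delta$ point.

For infinite $K$, the density of $C(K)$ is the weight of $K$. An abelian subalgebra $M\subseteq\mathcal Q$ is a masa exactly when $M'\cap\mathcal Q=M$. Since $|\mathcal Q|=\mathfrak c$, the first assertion follows from Theorem B.

To prescribe the index map, we use two classical results. For a separable abelian C\*-algebra $B$, the unitary equivalence classes of embeddings $B\to\mathcal Q$ form an abelian group $\operatorname{Ext}(B)$, and restriction to a subalgebra is a group homomorphism [BDF2]. Brown's universal coefficient theorem ([Br]; see also [RS]) gives an exact sequence, natural in $B$:
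$$0\to\operatorname{Ext}^1_{\mathbb Z}(K_0(B),\mathbb Z)\to\operatorname{Ext}(B)\xrightarrow{\ \mathrm{index}\ }\operatorname{Hom}(K_1(B),\mathbb Z)\to0.\tag{4}$$

Let $A=C(K)$ be as in the theorem and take a filtration. Each group $K_0(A_\alpha)$ is countable, and $K_0$ commutes with inductive limits. So there is $f(\alpha)\in(\alpha,\omega_1)$ such that the kernel of $K_0(A_\alpha)\to K_0(A)$ already vanishes in $K_0(A_{f(\alpha)})$. If $\delta$ is a limit ordinal closed under $f$, then $K_0(A_\delta)\to K_0(A)$ is injective.

Passing to this closed unbounded set, we may assume that every map $K_0(A_\alpha)\to K_0(A_{\alpha+1})$ is injective. Since $\operatorname{Ext}^2_{\mathbb Z}=0$, the maps
$$\operatorname{Ext}^1_{\mathbb Z}(K_0(A_{\alpha+1}),\mathbb Z)\to\operatorname{Ext}^1_{\mathbb Z}(K_0(A_\alpha),\mathbb Z)\tag{5}$$
are then surjective.

Let $\gamma_\alpha$ be the composition of $\gamma$ with $K_1(A_\alpha)\to K_1(A)$. We repeat the construction (R1)–(R3), replacing (3) by the requirement that $\Phi_s$ have index map $\gamma_\alpha$ for $s\in2^\alpha$.

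By (4), a suitable $\Phi_\emptyset$ exists. The requirement passes to limits by continuity of $K_1$. It is unaffected by the inner automorphisms $\theta_i$. So it suffices to extend $\Phi_s$ to an embedding $\Psi$ of $A_{\alpha+1}$ with index map $\gamma_{\alpha+1}$.

Choose $e\in\operatorname{Ext}(A_{\alpha+1})$ with index map $\gamma_{\alpha+1}$. The class $[\Phi_s]-e|_{A_\alpha}$ has index map zero. By (4) and (5), it is the restriction of a class $e'\in\operatorname{Ext}(A_{\alpha+1})$ with index map zero. Thus $e+e'$ restricts to $[\Phi_s]$. A suitable unitary conjugate of a representative of $e+e'$ is the required $\Psi$.

As in Section 5.2, we obtain $2^{\mathfrak c}$ embeddings onto pairwise unitarily inequivalent masas, now all with index map $\gamma$. At most $\mathfrak c$ of these masas have commutative lifts, and we discard them. ∎

## 7. Proof of Theorem C

We now work in ZFC. We attach an abelian algebra to each point of a sphere, in a way reminiscent of Fedorchuk's resolutions. Algebras attached to different points commute automatically, so we can conjugate each of them independently.

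### 7.1. Localization

Let $Y=S^2$ and $H=L^2(Y)$, with surface measure. Multiplication operators give inclusions $C(Y)\subseteq L^\infty(Y)\subseteq\mathcal Q$. Put $D=C(Y)'\cap\mathcal Q$.

For $t\in D$ and $y\in Y$, let $t(y)$ be the image of $t$ in the nonzero quotient $D/\overline{C_0(Y\setminus\{y\})D}$. For $f\in C(Y)$ this image is the scalar $f(y)$. We use two standard facts about $C(Y)$-algebras [Wi, Appendix C]:
$$y\mapsto\|t(y)\|\text{ is upper semicontinuous},\qquad\|t\|=\sup_y\|t(y)\|.$$
In particular, identities in $D$ can be checked pointwise. Put
$$S(t)=\{y\in Y:t(y)\notin\mathbb C1\}.$$
The two facts have the following consequences.

- The function $y\mapsto\operatorname{dist}(t(y),\mathbb C1)$ is upper semicontinuous. So $S(t)$ is an $F_\sigma$ set, and it is either countable or of cardinality $\mathfrak c$.
- The scalar function $y\mapsto t(y)$ is continuous on $Y\setminus S(t)$. If $S(t)=\emptyset$, then $t\in C(Y)$.
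- If $p$ is a projection, then $S(p)=\{y:\|p(y)\|=\|1-p(y)\|=1\}$ is closed.

Define
$$D_y=\{t\in D:S(t)\subseteq\{y\}\}=\{t\in D:C_0(Y\setminus\{y\})\,t\subseteq C(Y)\},$$
$$J_y=\{t\in D:t(x)=0\text{ for all }x\ne y\}=\{t\in D:ft=f(y)t\text{ for all }f\in C(Y)\}.$$
If $x\ne y$, then $D_x$ and $D_y$ commute, by a pointwise check.

A *block at $y$* is an abelian C\*-algebra $L$ with $C(Y)\subsetneq L\subseteq D_y$ such that $L'\cap J_y$ contains no nonzero projection. Call it *thin* if $L'\cap J_y=0$, and *thick* if $L\cap J_y\ne0$. Conjugation by a unitary of $D$ preserves all three notions.

**Lemma 8.** *Let $L_y$ be a block at $y$ for each $y\in Y$. After conjugating each $L_y$ by a suitable unitary of $D$, the algebra $N=(\bigcup_yL_y)'\cap\mathcal Q\subseteq D$ has the following properties.*

- (i) *$S(t)$ is countable for every self-adjoint $t\in N$.*
- (ii) *The only projections in $N$ are $0$ and $1$.*

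*Proof.* There are at most $\mathfrak c$ self-adjoint $t\in D$ with $S(t)$ uncountable, and each of these sets $S(t)$ has cardinality $\mathfrak c$. By transfinite recursion, choose pairwise distinct points $y_t\in S(t)$.

Fix such a $t$ and write $y=y_t$. Choose a separable algebra $B$ with $C(Y)\subsetneq B\subseteq L_y$. By Lemma 4, after conjugating $L_y$ and $B$ by a unitary of $D$, the algebras $B$ and $C^*(C(Y),t)$ are free over $C(Y)$.

The spectrum of $t(y)$ has at least two points, so $t$ splits $I=C_0(Y\setminus\{y\})$. Since $B\subseteq D_y$, we have $IBI\subseteq C(Y)$. If $t$ commuted with $B$, Lemma 6(ii) would give $B=C(Y)$. So $t$ does not commute with the conjugated block $L_y$. Doing this for every $t$ proves (i).

For (ii), let $p\in N$ be a projection. The complement of the countable set $S(p)$ in $S^2$ is connected, so $p(y)$ is constantly $0$ or constantly $1$ there. Replacing $p$ by $1-p$ if necessary, assume it is $0$.

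If $p\ne0$, then $S(p)$ is a nonempty countable compact set, so it has an isolated point $y$. Choose $f\in C(Y)$ with $f(y)=1$ and $f=0$ on $S(p)\setminus\{y\}$. A pointwise check shows that $fp$ is a nonzero projection in $J_y$. It commutes with $L_y$, contrary to the definition of a block. ∎

### 7.2. Two kinds of blocks

**Lemma 9.** *There is a thin block at every $y\in Y$.*

*Proof.* Let $L=C_b(Y\setminus\{y\})\subseteq L^\infty(Y)$ be the algebra of bounded continuous functions on $Y\setminus\{y\}$. Then $C(Y)\subsetneq L\subseteq D_y$. Suppose $\pi(T)\in J_y$ has norm $1$. We show that it does not commute with $L$.

For every compact set $F\not\ni y$, the operator $T1_F$ is compact. Hence $\|T1_V\|\ge1$ for every open neighbourhood $V$ of $y$. We can therefore choose pairwise disjoint open annuli $U_n$ shrinking to $y$, with $y\notin\overline{U_n}$, and unit vectors $\xi_n$ with compact support in $U_n$, such that $\|T\xi_n\|>1/2$.

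Choose a real function $g_n\in C_c(U_n)$ that agrees with the distance from $y$ on the support of $\xi_n$. By the Riemann–Lebesgue lemma, $e^{ikg_n}\xi_n\to0$ weakly as $k\to\infty$. Since $T1_{U_n}$ is compact, there is $k_n$ with $\|Te^{ik_ng_n}\xi_n\|<1/4$.

The function $r=\exp(i\sum_nk_ng_n)$ is a unitary in $L$, and $\|(rT-Tr)\xi_n\|>1/4$ for all $n$. The vectors $\xi_n$ are orthonormal, so $rT-Tr$ is not compact. ∎

**Lemma 10.** *There is a thick block at every $y\in Y$.*

*Proof.* By Lemmas 8 and 9, fix blocks $(L_x)_{x\in Y}$ whose joint commutant has no nontrivial projection.

Choose a closed hemisphere $E\subseteq Y$ and a continuous surjection $q:Y\to Y$ that is injective off $E$ and satisfies $q^{-1}(y)=E$. Multiplication by $f\circ q$ is an ample representation of $C(Y)$. So by (V1), there is an inner automorphism $\psi$ of $\mathcal Q$ with $\psi(f\circ q)=f$ for all $f\in C(Y)$. Put
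$$R=C^*\Big(\bigcup_{x\in E}L_x\Big),\qquad L=\psi(R).$$
Then $L$ is abelian and contains $C(Y)$. We check the three remaining requirements.

First, let $r\in R$ and $f\in C_0(Y\setminus\{y\})$. Since $S(r)\subseteq E$, the element $(f\circ q)r$ is scalar at every point and vanishes on $E$. It therefore equals $g\circ q$ for some $g\in C(Y)$. Thus $f\psi(r)=g$, which proves $L\subseteq D_y$.

Second, if $h\in C(Y)$ is nonzero and supported in $E$, then $\psi(h)$ is a nonzero element of $L\cap J_y$. Since $C(Y)\cap J_y=0$, this also shows that $L\ne C(Y)$.

Third, let $\psi(p)$ be a projection in $L'\cap J_y$. Then $p$ commutes with $L_x$ for $x\in E$, and in particular $p\in D$. The identities $(f\circ q)p=f(y)p$ show that $p(x)=0$ for $x\notin E$. A pointwise check then shows that $p$ also commutes with $L_x$ for $x\notin E$. Hence $p\in\{0,1\}$. Since $p$ vanishes off $E$, it is $0$. ∎

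### 7.3. The masas

For each $X\subseteq Y$, choose thick blocks at the points of $X$ and thin blocks at the other points. Conjugate them as in Lemma 8. They commute with one another, so they are contained in a masa $M_X$ of $\mathcal Q$. This masa lies in their joint commutant, so its only projections are $0$ and $1$. In particular, it has no commutative lift.

We count isomorphism types by the argument used at the end of [K1]. By the choice of blocks, $M_X\cap J_y\ne0$ exactly when $y\in X$. That is,
$$X=\{y\in Y:\text{some nonzero }m\in M_X\text{ satisfies }fm=f(y)m\text{ for all }f\in C(Y)\}.$$
So $X$ can be recovered from the abstract algebra $M_X$ together with the embedding $C(Y)\to M_X$. An algebra of cardinality $\mathfrak c$ receives at most $\mathfrak c$ homomorphisms from the separable algebra $C(Y)$. Each isomorphism type therefore arises from at most $\mathfrak c$ sets $X$, and $2^{\mathfrak c}$ types occur.

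Finally, let $a,b\in C(Y)$ be the positive and negative parts of the height function on $S^2$. Suppose that a positive $c\in M_X$ satisfies $ac=a$ and $bc=0$. Then $c(y)=1$ on the open upper hemisphere and $c(y)=0$ on the open lower hemisphere. Since $y\mapsto c(y)$ is continuous off $S(c)$, the set $S(c)$ contains the equator. This contradicts Lemma 8(i), so $M_X$ is not SAW\*.

A conditional expectation $\mathcal Q\to M_X$ is an $M_X$-bimodule map, so it would send the indicator function of the upper hemisphere to such an element $c$. Hence none exists. ∎
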